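# Short proofs of the Brijder–Hoogeboom theorems on bicycle matroids and loop complementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brijder and Hoogeboom proved that the bicycle matroid of a quaternary matroid $M$, relative to any set $Y$, consists of the maximal members of the loop complement $M+Y$. We derive this from one application of the Cauchy–Binet formula, without pivoting or delta-matroid theory. We also give a short, independent proof of their theorem that the delta-matroids represented by Hermitian matrices over $GF(4)$ are closed under twist and loop complementation, so that quaternary matroids are vf-safe. Both proofs use only elementary linear algebra. The first also gives a formula for bicycle matroids in other characteristics.

## 1. Introduction

### Definitions

Let $V=\{1,\dots,n\}$ and $\mathbb F=GF(4)$. Write $\bar a=a^2$ for the nontrivial automorphism of $\mathbb F$, and $A^\dagger$ for the conjugate transpose of a matrix $A$. We have $\bar aa=1$ for every $a\neq0$, and $\bar a=a$ only for $a\in\{0,1\}$.

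Let $D$ be a family of subsets of $V$, and let $\max D$ denote the family of its inclusion-maximal members. The *twist* and the *loop complement* of $D$ on $Y\subseteq V$ are

$$D*Y=\{Z\triangle Y: Z\in D\},$$

$$D+Y=\{Z\subseteq V:\ \text{the number of } B\in D \text{ with } B\subseteq Z\subseteq B\cup Y \text{ is odd}\}.$$

Both operations can be performed one element of $Y$ at a time. For a single element $e$, a set $Z\ni e$ belongs to $D+e$ if and only if exactly one of $Z$ and $Z\setminus\{e\}$ belongs to $D$. Sets avoiding $e$ are unaffected.

A nonempty family $D$ is a *delta-matroid* if, for all $X,X'\in D$ and $e\in X\triangle X'$, there is an $f\in X\triangle X'$ (possibly $f=e$) with $X\triangle\{e,f\}\in D$. It is *vf-safe* if every sequence of twists and loop complementations takes it to a delta-matroid.

For an $n\times n$ matrix $A$, let $D(A)$ consist of the sets $Z$ whose principal submatrix $A[Z]$ is nonsingular. The empty determinant is $1$. A family is *Hermitian-representable* if it equals $D(A)*X$ for some $X\subseteq V$ and some matrix $A=A^\dagger$ over $\mathbb F$. In [4] this is called "inv-representable over $GF(4)$".

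We identify a matroid with its family of bases. For a subspace $L\subseteq\mathbb F^V$, let $M(L)$ be the column matroid of any matrix with kernel $L$. Every quaternary matroid has this form. A set is dependent in $M(L)$ exactly when it contains the support of a nonzero vector of $L$. Since $M(L)$ has rank $n-\dim L$,

$$X\text{ is a basis of }M(L)\iff\text{the restriction map }L\to\mathbb F^{V\setminus X}\text{ is bijective}.\tag{1}$$

For $Y\subseteq V$, define a Hermitian form on $L$ by

$$h_Y(u,v)=\sum_{e\in Y}\bar u_ev_e .$$

The *bicycle space of $L$ relative to $Y$* is the radical of this form:

$$\mathrm{BC}_L(Y)=\{v\in L: h_Y(u,v)=0\text{ for all }u\in L\}.$$

Equivalently, as in [4], it is the set of $v\in L$ that lie in $\overline{L^\perp}$ after their entries outside $Y$ are set to zero. In particular, $\mathrm{BC}_L(V)=L\cap\overline{L^\perp}$.

### The theorems

The two main theorems of Brijder and Hoogeboom [4] are as follows.

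**Theorem A** ([4, §5]). *For every subspace $L\subseteq\mathbb F^V$ and every $Y\subseteq V$,*

$$M(\mathrm{BC}_L(Y))=\max\bigl(M(L)+Y\bigr).$$

*In particular, the bicycle matroid of a quaternary matroid relative to $Y$ does not depend on the representation.*

**Theorem B** ([4, §§3–4]). *Hermitian-representable families are delta-matroids, and their class is closed under twist and loop complementation. It contains all quaternary matroids. Hence all these families, and in particular all quaternary matroids, are vf-safe.*

### Previous work

Chen [9] showed that a connected graph has no nonzero binary bicycle exactly when its number of spanning trees is odd. Vertigan [17] showed that the dimension of $\mathrm{BC}_L(V)$ depends only on $M(L)$. Theorem A contains both results.

The simplest previous proofs of Theorems A and B that I know are those of [4] and the companion note [5].

- The proof of Theorem A encodes a standard representation as a Hermitian matrix, using Bouchet's representation theorem [2]. It identifies the bicycle space with the kernel of a principal pivot transform by a computation with $4\times4$ block matrices. It then applies the strong principal minor theorem [11], the matrix interpretations of twist and loop complementation, and identities for these operations from [7]. The note [5] avoids the block computation but treats only $Y=V$.
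- The proof of Theorem B uses principal pivot transforms, their compatibility with conjugate transposition, Tucker's determinant identity [16], and a normal form for words in twists and loop complementations [7].

The multimatroid papers [3, 6] quote the vf-safety of quaternary matroids from [4, 5]. Brijder and Traldi [8, Corollary 45] treat binary bicycle spaces through isotropic matroids and point out an extension to $GF(4)$.

### What is new

The main contribution is the proof of Theorem A in Section 2. It rests on one observation:

> The number of members of $M(L)+Y$ that contain $X$ is, modulo 2, the Gram determinant of $h_Y+h_{V\setminus X}$ on $L$.

The proof uses none of the tools just listed, treats all $Y$ at once, and is independent of Theorem B. The only theorem it quotes is the Cauchy–Binet formula. Section 4 shows that it also works outside characteristic 2.

Section 3 proves Theorem B by realizing twist as a swap of two vectors, and loop complementation as adding one to the other. This removes the pivot calculus and the normal form.

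Several ingredients are borrowed. Counting bases by Cauchy–Binet is the classical matrix-tree argument (see Maurer [13]). Patterson [15] relates the order of vanishing of the resulting polynomial to the corank of the corresponding symmetric form. Step 2 below is akin to the fact that shortening a code on an information set of its hull gives a code with zero hull [12].

The pairs in Section 3 are a matrix form of isotropic systems and Lagrangian chain-groups [1, 10, 14]; compare also [8]. The use of the fact that Hermitian minors over $GF(4)$ are $0$ or $1$ comes from [4], and the check of the exchange axiom is Bouchet's [2].

## 2. Proof of Theorem A

Put $M=M(L)$ and $R=\mathrm{BC}_L(Y)$. For $X\subseteq V$, let $N(X)$ be the number of members of $M+Y$ that contain $X$, and write $W=V\setminus X$.

**Step 1. $N(X)$ is odd if and only if the form $g=h_Y+h_W$ is nondegenerate on $L$.**

Let $t_e=\mathbf 1_Y(e)+\mathbf 1_W(e)$. By the definition of $M+Y$, the number $N(X)$ has the same parity as the number of pairs $(B,Z)$ with

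$$B\in M,\qquad B\cup X\subseteq Z\subseteq B\cup Y.$$

Fix $B$. An element $e\notin B$ may be put into $Z$ if and only if $e\in Y$, and may be left out if and only if $e\in W$. There are therefore $t_e$ choices for $e$, and the number of pairs is

$$\sum_{B\in M}\ \prod_{e\notin B}t_e.\tag{2}$$

Let $K$ be an $n\times k$ matrix whose columns form a basis of $L$, and let $K_C$ be its submatrix with row set $C$. The Gram matrix of $g$ in this basis is $K^\dagger\operatorname{diag}(t)K$. By the Cauchy–Binet formula,

$$\det\bigl(K^\dagger\operatorname{diag}(t)K\bigr)=\sum_{|C|=k}\overline{\det K_C}\,\det K_C\prod_{e\in C}t_e .$$

By (1), $\det K_C\ne0$ exactly when $V\setminus C\in M$, and then $\overline{\det K_C}\,\det K_C=1$. So the Gram determinant is the integer (2) read in $\mathbb F$. This proves Step 1.

**Step 2. $N(X)$ is even if $X$ is dependent in $M(R)$, and odd if $X$ is a basis of $M(R)$.**

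If $X$ is dependent, some nonzero $r\in R$ vanishes on $W$. This vector lies in the radicals of both $h_Y$ and $h_W$, so $g$ is degenerate.

If $X$ is a basis, the restriction map $R\to\mathbb F^W$ is bijective by (1). Let $v$ lie in the radical of $g$. For every $r\in R$ we have $h_Y(r,v)=\overline{h_Y(v,r)}=0$, and so

$$0=g(r,v)=\sum_{e\in W}\bar r_ev_e .$$

By surjectivity, $v$ vanishes on $W$. Hence $h_Y(u,v)=g(u,v)=0$ for all $u\in L$, that is, $v\in R$. By injectivity, $v=0$. Thus $g$ is nondegenerate.

In both cases the claim follows from Step 1.

**Conclusion.** A maximal member $Z$ of $M+Y$ has $N(Z)=1$, so it is independent in $M(R)$. Hence every member of $M+Y$ is independent in $M(R)$.

A basis $X$ of $M(R)$ has $N(X)\neq0$, so it lies in some member of $M+Y$. That member is independent and therefore equals $X$.

Thus $M+Y$ consists of independent sets of $M(R)$ and includes all its bases. It follows that $\max(M+Y)=M(R)$. ∎

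## 3. Proof of Theorem B

A *Hermitian pair* consists of two $n\times n$ matrices $P,Q$ over $\mathbb F$, with columns $p_e,q_e$, such that

$$PQ^\dagger+QP^\dagger=\sum_{e\in V}\bigl(p_eq_e^\dagger+q_ep_e^\dagger\bigr)=0.\tag{3}$$

For $Z\subseteq V$, let $[Z]$ be the determinant of the matrix whose $e$-th column is $q_e$ if $e\in Z$ and $p_e$ otherwise. Put

$$D(P,Q)=\{Z\subseteq V:[Z]\ne0\}.$$

Note that $(I,A)$ is a Hermitian pair exactly when $A=A^\dagger$, and that for this pair $[Z]=\det A[Z]$.

The following three operations preserve (3).

- **(a)** Multiply $P$ and $Q$ on the left by an invertible matrix $U$. This multiplies every $[Z]$ by $\det U$.
- **(b)** Swap $p_e$ and $q_e$. This replaces $[Z]$ by $[Z\triangle\{e\}]$, so it twists $D(P,Q)$ on $e$.
- **(c)** Replace $q_e$ by $q_e+p_e$, which changes the sum in (3) by $2p_ep_e^\dagger=0$. This replaces $[Z]$ by $[Z]+[Z\setminus\{e\}]$ if $e\in Z$, and leaves it unchanged otherwise.

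**Claim.** *The Hermitian-representable families are exactly the nonempty families $D(P,Q)$ of Hermitian pairs. Moreover, all nonzero values $[Z]$ of a Hermitian pair are equal.*

Applying (b) to $(I,A)$ at the elements of $X$ gives a pair with family $D(A)*X$.

Conversely, let $(P,Q)$ be a Hermitian pair and take any $X\in D(P,Q)$. Apply (b) at the elements of $X$. The first matrix now has determinant $[X]\ne0$, so (a) turns the pair into a Hermitian pair $(I,A)$. Thus $A=A^\dagger$ and, in terms of the original determinants,

$$\det A[Z]=[X\triangle Z]\,/\,[X]\qquad\text{for all }Z\subseteq V.\tag{4}$$

Hence $D(P,Q)=D(A)*X$. Since $A[Z]$ is Hermitian, its determinant equals its own conjugate, so it is $0$ or $1$. By (4), every nonzero value $[X\triangle Z]$ equals $[X]$. This proves the Claim.

**Closure.** Closure under twist is immediate from the definition. Let $D=D(P,Q)$ be nonempty and let $e\in V$. For $Z\ni e$, the Claim shows that $[Z]+[Z\setminus\{e\}]$ is nonzero if and only if exactly one summand is nonzero. So (c) produces a Hermitian pair with family $D+e$. This family is nonempty, since it contains the minimal members of $D$. By the Claim it is Hermitian-representable.

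**The exchange axiom.** Let $X,X'\in D=D(P,Q)$ and $e\in X\triangle X'$, and choose $A$ as in (4). If $A_{ee}\neq0$, then $X\triangle\{e\}\in D$. Otherwise, since $A[X\triangle X']$ is nonsingular, there is an $f\in X\triangle X'$ with $f\ne e$ and $A_{ef}\ne0$. Then $\det A[\{e,f\}]=A_{ef}\overline{A_{ef}}\neq0$, so $X\triangle\{e,f\}\in D$.

**Quaternary matroids.** Let $L\subseteq\mathbb F^V$ have dimension $k$. Choose an $(n-k)\times n$ matrix $H$ with kernel $L$, and an $n\times k$ matrix $K$ with column space $L$. Set

$$P=\begin{pmatrix}0\\K^\dagger\end{pmatrix},\qquad Q=\begin{pmatrix}H\\0\end{pmatrix}.$$

Since $HK=0$, we have $QP^\dagger=0$, and (3) follows. Up to the order of its columns, the matrix defining $[Z]$ is the direct sum of two blocks: the columns of $H$ indexed by $Z$, and the columns of $K^\dagger$ indexed by $V\setminus Z$. Each block is square and nonsingular exactly when $Z$ is a basis of $M(L)$. For the first block this is the definition of $M(L)$, and for the second it is (1). Hence $D(P,Q)=M(L)$, and the Claim applies. ∎

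## 4. Other characteristics

The proof of Theorem A used the field only through the identity $\overline{\det K_C}\,\det K_C=1$ and the reduction of integers modulo 2. It therefore gives the following extension.

**Theorem C.** *Let $\mathbb E$ be a field with an automorphism $a\mapsto\bar a$ of order at most two. Let $L\subseteq\mathbb E^V$ be the column space of a matrix of full column rank whose nonzero maximal minors $d$ all satisfy $\bar dd=1$. Fix $Y\subseteq V$, define $M(L)$ and $\mathrm{BC}_L(Y)$ as before, and put*

$$c(Z)=\bigl|\{B\in M(L):B\subseteq Z\subseteq B\cup Y\}\bigr|.$$

*Then the bases of $M(\mathrm{BC}_L(Y))$ are the maximal sets $Z$ for which $c(Z)\neq0$ in $\mathbb E$.*

*Proof.* Let $R=\mathrm{BC}_L(Y)$, and now define $N(X)=\sum_{Z\supseteq X}c(Z)\in\mathbb E$. This is the number (2) read in $\mathbb E$. As in Step 1, it equals the Gram determinant of $h_Y+h_{V\setminus X}$. The argument of Step 2 then shows that $N(X)=0$ when $X$ is dependent in $M(R)$, and $N(X)\neq0$ when $X$ is a basis.

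If $Z$ is maximal with $c(Z)\ne0$ in $\mathbb E$, then $N(Z)=c(Z)\neq0$. So all sets with $c(Z)\ne0$ are independent in $M(R)$. For a basis $X$ of $M(R)$ it follows that $c(X)=N(X)\ne0$. ∎

The hypothesis holds for every subspace over $GF(2)$ or $GF(3)$. It also holds for the flow space of an oriented graph over any field, because a signed fundamental-cycle matrix is totally unimodular.

For example, let $G$ be a connected graph, $p$ a prime, and $L$ the space of flows of $G$ over $GF(p)$. Then the bases of $M(L\cap L^\perp)$ are the maximal edge sets $Z$ for which the number of spanning trees of $G$ contained in $Z$ is not divisible by $p$.
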